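# Spectral Signatures of Many-Particle Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pair correlations between the output ports of a random interferometer reveal many-particle interference. They are, however, a slow way to establish that *all* $n$ particles are indistinguishable.

Here we study the singular values of the submatrix that a detection event selects from the interferometer. We derive their exact Haar-averaged distribution for bosons and fermions in arbitrary internal states, and show that convex spectral statistics are ordered by permutation symmetry. This leads to a spectral version of the Hong-Ou-Mandel effect. In a single Haar-random interferometer with $m\gtrsim n^2/\varepsilon^2$ modes, it certifies the indistinguishability of $n$ bosons to precision $\varepsilon$ from $O(n^{4/3}/\varepsilon^2)$ runs, with click detectors and polynomial-time processing. Every witness built from correlations of fixed order has a worst-case variance of order at least $n^2$, whereas ours has $O(n^{4/3})$. No test based on the singular values improves the exponent $4/3$.

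## 1. From pair correlations to singular values

When Hong, Ou and Mandel sent two photons onto a beamsplitter, they found a dip whose depth measures how alike the photons are [1]. Boson Sampling [2] calls for a similar measurement on many photons. Ideally it is made *in situ*, in the random interferometer that performs the sampling, although the output probabilities of that device are too hard to compute.

The statistical benchmark of Walschaers and co-workers [3], developed at length in [4], uses correlations between pairs of detectors. Their low moments are predicted by random matrix theory and trace out a statistical Hong-Ou-Mandel dip. In [4], the agreement between one interferometer and the ensemble is supported numerically, and no guarantee on the $n$-particle state is derived.

The natural quantity to guarantee is the weight $F$ of the permutation-symmetric part of the internal state, because $1-F$ bounds the total variation distance from ideal sampling [5]. Fourier interferometers give efficient access to it [6], even with a number of runs independent of $n$ [7], but they replace the interferometer of interest. Likelihood methods work in situ but require permanents [8]. The closest result to ours is due to Shchesnovich [9], who converts two-particle marginals into a lower bound on $F$ at a cost polynomial in the numbers of particles and modes.

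We go beyond all correlations of fixed order. Like the row-norm test of [10], our signature is a function of the sampled submatrix. Unlike the row norms, the largest singular values respond to a single distinguishable particle. They move by at least of order $n^{-2/3}$ of their spread, which leads to a cost of $n^{4/3}$ runs.

Section 2 derives the distribution of the singular values and an ordering of particle types. Section 3 turns to the spectral edge and arrives at the main result, (18) and (19). Section 4 shows that fixed-order correlations, including those of [3, 4, 9], cannot match it, and that its exponent is optimal among spectral tests.

## 2. Identical particles in a random interferometer

### 2.1. Internal states and Young diagrams

One particle enters each of the first $n$ ports of a lossless interferometer $U$, drawn from the Haar measure on $\mathrm U(m)$ with $m\ge 2n$. The internal state $\rho$ on $\mathcal H_I^{\otimes n}$ may be mixed and entangled. It is independent of $U$ and prepared afresh in each run. The interferometer and the detectors are blind to $\mathcal H_I$, which we take to have dimension at least $n$.

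In first quantisation, tracing out $\mathcal H_I^{\otimes n}$ leaves a state $\varrho$ on $(\mathbb C^n)^{\otimes n}$ that commutes with particle permutations. Schur-Weyl duality splits this space into sectors labelled by Young diagrams $\mu$ with $n$ boxes. The projector $\Pi_\mu$ has rank $d_\mu(n)f_\mu$, where $d_\mu(k)$ and $f_\mu$ are the dimensions of the irreducible representations of $\mathrm U(k)$ and $S_n$.

We set $w_\mu=\mathrm{Tr}[\varrho\,\Pi_\mu]$. For bosons this is the weight of $\rho$ in the sector $\mu$, and for fermions its weight in the transposed sector. Ideal bosons thus have $\mu=(n)$ and ideal fermions $\mu=(1^n)$.

For bosons, $F=w_{(n)}$. Let $V$ be the mean Hong-Ou-Mandel visibility, i.e. the expectation in $\rho$ of a transposition, averaged over all pairs. In sector $\mu$ the sum of all transpositions equals the sum of the contents (column minus row) of the boxes, which is at most $n(\mu_1-1)/2$. Hence

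$$\sum_\mu w_\mu\,(n-\mu_1)\le (n-1)(1-V).\tag{1}$$

### 2.2. The spectrum of a detection event

A collision-free event is a set $S$ of $n$ clicking detectors. It selects the $n\times n$ submatrix $Y$ of $U$ with rows $S$ and columns $1,\dots,n$, and it occurs with probability

$$P_U(S)=\mathrm{Tr}\big[\Pi\,Y^{\otimes n}\varrho\,Y^{\dagger\otimes n}\big].$$

Here $\Pi$ projects on the states with one particle per mode. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $Y^\dagger Y$. For a set $S$ fixed in advance they follow the Jacobi density, proportional to $\Delta(\lambda)^2\prod_i(1-\lambda_i)^M$, where $M=m-2n$ and $\Delta$ is the Vandermonde determinant [11]. The particles reweight this density by $P_U(S)$.

The Haar measure and the spectrum are invariant under $Y\mapsto T_1YT_2$ with $T_1,T_2\in\mathrm U(n)$, so we may average the weight over $T_1$ and $T_2$. By Schur's lemma, this turns $\varrho$ and $\Pi$ into multiples of the identity on each sector. Their traces there are $w_\mu$ and $f_\mu^2$. The trace of $(Y^\dagger Y)^{\otimes n}$ on the sector is $f_\mu s_\mu(\lambda)$, with $s_\mu$ the Schur polynomial. The averaged weight is therefore $\sum_\mu w_\mu f_\mu s_\mu(\lambda)/d_\mu(n)^2$.

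To normalise, we apply the standard identity

$$\int_{\mathrm U(k)} s_\mu(ATBT^\dagger)\,\mathrm dT=\frac{s_\mu(A)s_\mu(B)}{d_\mu(k)}\tag{2}$$

to two projectors of rank $n$. It shows that $s_\mu(\lambda)$ has Jacobi mean $d_\mu(n)^2/d_\mu(m)$. Summing over $S$, we find that *a run is collision-free with spectrum in $\mathrm d\lambda$ with probability*

$$\sum_\mu w_\mu\,q_\mu\,\mathcal J_\mu(\mathrm d\lambda),\qquad \mathcal J_\mu(\mathrm d\lambda)\propto s_\mu(\lambda)\,\Delta(\lambda)^2\prod_i(1-\lambda_i)^M\,\mathrm d\lambda.\tag{3}$$

Each $\mathcal J_\mu$ is a probability distribution, and

$$q_\mu=\binom mn\frac{f_\mu}{d_\mu(m)}=\frac{m(m-1)\cdots(m-n+1)}{\prod_{(i,j)\in\mu}(m+j-i)}.\tag{4}$$

For $m\ge n^2$ we have $q_\mu\ge q_{(n)}\ge e^{-n(n-1)/(m-n)}\ge 1/e$. We write $\langle\cdot\rangle_\mu$ for averages over $\mathcal J_\mu$, also for diagrams with fewer than $n$ boxes.

All spectral moments are now explicit. With $a_j=\mu_j+n-j+1$ we have $s_\mu\Delta=\det(\lambda_i^{a_j-1})$. Andréief's identity [11] turns the normalisation of $\mathcal J_\mu$ into a determinant of beta integrals. After extracting $\Gamma(a_j)/\Gamma(a_j+m-n)$ from each column, its entries are polynomials of degree $n-1$ in $a_j$, so what remains is a multiple of $\Delta(a)$. Inserting $\sum_i\lambda_i^r$ shifts one $a_j$ at a time by $r$. With $(a)_r$ the rising factorial, we obtain

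$$\Big\langle\sum_i\lambda_i^r\Big\rangle_\mu=\sum_{j=1}^n\frac{(a_j)_r}{(a_j+m-n)_r}\prod_{i\ne j}\Big(1+\frac r{a_j-a_i}\Big).\tag{5}$$

These moments are weighted detector correlations. If $n_o$ are the detected occupations and $Q_{oo'}=\sum_{k\le n}U_{ok}U^*_{o'k}$, then

$$\sum_i\lambda_i^r=\sum_{o_1,\dots,o_r}Q_{o_1o_2}\cdots Q_{o_ro_1}\,n_{o_1}\cdots n_{o_r}.$$

The case $r=2$ involves the pair correlations of [4]. We will let $r$ grow with $n$.

### 2.3. An ordering of particle types

To compare different diagrams, we realise $\mathcal J_\mu$ with independent random variables. Let $W$ and $W'$ be independent $n\times n$ complex Wishart matrices with $n$ and $m-n$ degrees of freedom, and let $\Sigma=W+W'$. The matrix $B=\Sigma^{-1/2}W\Sigma^{-1/2}$ is unitarily invariant, independent of $\Sigma$, and has a Jacobi spectrum [11]. By (2), reweighting by $s_\mu(W)=s_\mu(\Sigma B)$ gives this spectrum the law $\mathcal J_\mu$.

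Thus $y_i=\lambda_i/(1-\lambda_i)$ are distributed as the eigenvalues of $W'^{-1/2}WW'^{-1/2}$. The law of $W'$ does not depend on $\mu$, and the eigenvalues $\omega_1\ge\dots\ge\omega_n$ of $W$ follow

$$\mathcal L_\mu(\mathrm d\omega)\propto\Delta(\omega)\det(\omega_i^{a_j-1})\,e^{-\sum_i\omega_i}\,\mathrm d\omega.\tag{6}$$

We use a result of Cheliotis, in the form given by Forrester and Wang [12]. Let $L$ be lower triangular with independent entries, standard complex Gaussian below the diagonal and with $L_{jj}^2\sim\mathrm{Gamma}(a_j)$. Then $L^\dagger L$ has the spectrum (6), *in whichever order the distinct $a_j>0$ are placed*.

Suppose first that we add a box to row $j$. Placing $a_j$ first, we see that this adds a positive number to $(L^\dagger L)_{11}$ and changes nothing else. Hence

$$\text{adding boxes stochastically increases the }\omega_i\text{ and the }\lambda_i.\tag{7}$$

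Next we move a box to a higher row, so that a pair $a>a'$ becomes $a+1,\,a'-1$. We place this pair in the first two positions. Let $G\ge0$ be a symmetric convex function of $y$. It is convex in $W$ [13], and its average over $W'$ is a unitarily invariant convex function of $L^\dagger L$.

Rows $3,\dots,n$ of $L$ have a law that is invariant under $\mathrm U(2)$ rotations of the first two columns. Averaging over these rows leaves a symmetric convex function of the two squared singular values of the upper $2\times2$ block. We write these as $\sigma e^{\pm\theta}/(2\cosh\theta)$ with $\theta\ge0$. At fixed $\sigma$, the function is non-decreasing in $\theta$.

By (6) for $2\times2$ matrices, $\sigma$ is independent of $\theta$ and its law depends only on $a+a'$. Up to normalisation, the move multiplies the density of $\theta$ by

$$\frac{\sinh[(a-a'+2)\theta]}{\sinh[(a-a')\theta]}.$$

This factor increases with $\theta$, so the mean of $G$ cannot decrease. Such moves generate the dominance order $\trianglelefteq$ on diagrams, and therefore

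$$\nu\trianglelefteq\mu\quad\Longrightarrow\quad\langle G(y)\rangle_\nu\le\langle G(y)\rangle_\mu.\tag{8}$$

Ideal bosons maximise every such statistic and ideal fermions minimise it. This is a spectral counterpart of the maximality of Haar-averaged bunching [14]. It also identifies the least visible defect, since every $\mu\ne(n)$ is dominated by $(n-1,1)$.

## 3. Signatures at the spectral edge

For ideal bosons, $L_{11}^2$ has mean $2n$ instead of $n$. This is the strength at which a spiked Wishart matrix undergoes the transition of Baik, Ben Arous and Péché [15]. We do not use their theorem, but it suggests probing the upper edge of the spectrum. Following Soshnikov [16], we do so with powers of order $n^{2/3}$.

From now on we consider bosons, with $m\ge n^2$ and $n$ larger than an absolute constant. The letters $c$ and $C$ denote positive absolute constants. We define

$$b=\frac{4n}m,\qquad t_r=\sum_i(\lambda_i/b)^r,\qquad p=\lceil n^{2/3}\rceil,\qquad\tau=\langle t_p\rangle_{(n)}.$$

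The number $\tau$ is given by (5). Evaluating $t_p$ for one event takes $O(n^3\log n)$ arithmetic operations.

### 3.1. Moments of high order

The terms in (5) alternate in sign, so we first derive a positive expansion for the one-row diagrams $(k)$ with $k\le n$.

Let $\pi_j$ be the orthonormal polynomials for the weight $(1-\lambda)^M$ on $[0,1]$, and let $J$ be the matrix of multiplication by $\lambda$ in this basis. The Jacobi recurrence can be written as $J_{jl}=(D^2)_{2j,2l}$. Here $D$ is symmetric and tridiagonal with zero diagonal, and

$$D_{i-1,i}=\sqrt{\zeta_i},\qquad\zeta_i=\frac{\lceil i/2\rceil(\lceil i/2\rceil+M)}{(M+i)(M+i+1)},\qquad i\ge1.$$

Column operations turn the density of $\mathcal J_{(k)}$ into the weight times $\det(\pi_j(\lambda_i))\det(\psi_j(\lambda_i))$, with $0\le j\le n-1$. We have $\psi_j=\pi_j$ for $j\le n-2$, while $\psi_{n-1}=\sum_{l\ge0}c_l(k)\pi_{n-1+l}$ is the remaining part of $\lambda^{n-1+k}$, normalised by $c_0=1$. Rodrigues' formula gives

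$$\int_0^1\lambda^u\pi_j(\lambda)(1-\lambda)^M\mathrm d\lambda=\sqrt{2j+M+1}\binom uj\frac{u!\,(j+M)!}{(u+j+M+1)!},$$

and hence

$$c_l(k)=\sqrt{\frac{m+2l-1}{m-1}}\;\prod_{i=0}^{l-1}\frac{(k-i)(m-n+i)}{(n+i)(m+k+i)}\in[0,2].\tag{9}$$

Let $A_r$ be the $n\times n$ matrix of scalar products of $\pi_i$ with $(\lambda/b)^r\psi_j$. Since $A_0$ is the identity, Andréief's identity shows that $t_r$ has mean $\mathrm{Tr}A_r$ and variance $\mathrm{Tr}A_{2r}-\mathrm{Tr}(A_r^2)$. All entries of $A_r$ are non-negative, so

$$\langle t_r\rangle_{(k)}=b^{-r}\Big[\sum_{j=0}^{n-2}(J^r)_{jj}+\sum_{l\ge0}c_l(k)(J^r)_{n-1,n-1+l}\Big],\tag{10}$$

$$\langle t_r^2\rangle_{(k)}\le\langle t_r\rangle_{(k)}^2+\langle t_{2r}\rangle_{(k)}.\tag{11}$$

The entries of $J^r$ are sums over paths. For $i\le4n$ we have $m\zeta_i=\lceil i/2\rceil(1+O(1/n))$. Let $X$ be a simple random walk started at zero. For $1\le r\le8p$ and $j<n$,

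$$b^{-r}(J^r)_{j,j+l}=\big(1+O(r/n)\big)\,\mathbb E\Big[\mathbf 1_{\{X_{2r}=2l\}}\prod_{u=1}^{2r}\sqrt{\lceil i_u/2\rceil/n}\Big],\tag{12}$$

where $i_u=2j+\max(X_{u-1},X_u)$, and paths that go below $-2j$ have weight zero.

Let $X^*$ be the maximum of the walk up to time $2r$. Since $r/n\le C/\sqrt r$, the product in (12) is at most $e^{-r(n-j)/n}e^{CX^*/\sqrt r}$. The reflection principle gives

$$\Pr(X^*\ge h)\le2e^{-h^2/4r},\qquad\Pr(X^*\ge h,\ X_{2r}=0)=\Pr(X_{2r}=2h)\le Cr^{-1/2}e^{-h^2/2r}.$$

The first sum in (10) therefore contributes at most $Cnr^{-3/2}$, and the second at most $C$. With (11), we get

$$\langle t_r^2\rangle_{(k)}\le Cn^2r^{-3},\qquad1\le r\le4p.\tag{13}$$

The same estimates give the upper bound in

$$c\sqrt p\le\sum_l l\,c_l(n)\,b^{-p}(J^p)_{n-1,n-1+l}\le C\sqrt p.$$

For the lower bound we keep the paths with $X_{2p}\ge\sqrt p$ and $\max|X|\le10\sqrt p$. They have probability at least $c$, by the central limit theorem and Kolmogorov's inequality. On them $c_l(n)\ge1/2$, and the product in (12) is at least $(1-C\sqrt p/n)^p\ge c$.

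Finally, for $l\le n$, equation (9) implies

$$\frac{c_l(n-1)}{c_l(n)}=\frac{n-l}n\cdot\frac{m+n+l-1}{m+n-1}\le1-\frac l{2n},\qquad\frac{c_l(k)}{c_l(n)}\ge\frac{\binom kl}{\binom nl}\ge1-\frac{l(n-k)}n.$$

Only the coefficients $c_l$ in (10) depend on $k$, and $\sqrt p/n$ is of order $n^{-2/3}$. We conclude that

$$\tau-\langle t_p\rangle_{(n-1)}\ge c\,n^{-2/3},\qquad\tau-\langle t_p\rangle_{(k)}\le C(n-k)\,n^{-2/3}.\tag{14}$$

### 3.2. The spectral Hong-Ou-Mandel effect

We now extend these estimates to all diagrams by means of (8). This requires a small correction, because $\lambda^r=(y/(1+y))^r$ is convex in $y$ only up to $y=(r-1)/2$, and concave afterwards.

For $r\ge3$, let $\phi_r(y)$ follow this function up to the inflection point and its tangent beyond. Then $\phi_r$ is convex, $\phi_r'\le1$ and $y\phi_r'\le r\phi_r$. The statistic $\tilde t_r=b^{-r}\sum_i\phi_r(y_i)$ obeys

$$t_r\le\tilde t_r\le t_r+b^{-r}R,\qquad R=\sum_iy_i\mathbf 1_{\{\lambda_i\ge1/2\}}.$$

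The remainder is negligible. Relative to the plain Jacobi law, $\mathcal J_\mu$ has density at most $d_\mu(m)/d_\mu(n)\le m^n$. The Jacobi one-point density is $(1-\lambda)^M\sum_{j<n}\pi_j^2$, where $|\pi_j|\le\pi_j(1)\le m^n$. Thus

$$\langle R^2\rangle_\mu\le n^2m^{3n}2^{2-M}\le e^{-m/2},$$

whereas $b^{-8p}\le e^{m/4}$.

Applying (8) to the convex function $\tilde t_r^{\,2}$, and using $t_r\le n+t_3$ for $r\le2$, we extend (13) to all diagrams with $n$ boxes:

$$\langle t_r^2\rangle_\mu\le Cn^2(1+r)^{-3},\qquad0\le r\le4p.\tag{15}$$

Next, let $\mathcal L^*$ be the law $\mathcal L_{(n-1)}$ reweighted by $\mathrm{Tr}W$. By Pieri's rule, $s_{(1)}s_{(n-1)}=s_{(n)}+s_{(n-1,1)}$, it is a mixture of $\mathcal L_{(n)}$ and $\mathcal L_{(n-1,1)}$. Hence (8) shows that the mean of $\tilde t_p$ under $\mathcal L^*$ bounds $\langle t_p\rangle_\mu$ for every $\mu\ne(n)$.

Under $\mathcal L_{(n-1)}$, the trace $\sigma=\mathrm{Tr}W$ is independent of $W/\sigma$ and gamma distributed with parameter $\kappa=n^2+n-1$. Integration by parts gives $\mathbb E[\sigma f(\sigma)]=\kappa\,\mathbb Ef(\sigma)+\mathbb E[\sigma f'(\sigma)]$. Together with $y\phi_p'\le p\phi_p$, this yields

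$$\langle t_p\rangle_\mu\le(1+p/\kappa)\langle\tilde t_p\rangle_{(n-1)}\le\langle t_p\rangle_{(n-1)}+Cn^{-4/3},\qquad\mu\ne(n).$$

In the other direction, (7) gives $\langle t_p\rangle_\mu\ge\langle t_p\rangle_{(\mu_1)}$. By (14), every $\mu\ne(n)$ therefore satisfies

$$c\,n^{-2/3}\le\tau-\langle t_p\rangle_\mu\le C(n-\mu_1)\,n^{-2/3}.\tag{16}$$

With $K$ a sufficiently large absolute constant, we assign to each run the score

$$Z=\begin{cases}Kn^{2/3}(\tau-t_p)&\text{if }n\text{ detectors click},\\0&\text{otherwise.}\end{cases}\tag{17}$$

Combining (1), (3), (15) and (16) with $q_\mu\ge1/e$, we find that *for every internal state*

$$\boxed{\,1-F\le\mathbb EZ\le Cn(1-V),\qquad\mathbb EZ^2\le Cn^{4/3}.\,}\tag{18}$$

The averages run over the interferometer and the detection event. The mean score vanishes for indistinguishable bosons, and any loss of permutation symmetry lifts it.

### 3.3. A single interferometer

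An experiment collects all its data with the same $U$. Let $\bar Z$ be the mean score of $N$ runs. Its variance is $\mathbb E\,\mathrm{Var}(Z|U)/N+\mathrm{Var}\,\mathbb E(Z|U)$. The first term is bounded by (18) and the second in Appendix A. *For every internal state*, we obtain

$$\boxed{\,\mathbb E(\bar Z-\mathbb EZ)^2\le C\Big(\frac{n^{4/3}}N+\frac{n^{5/3}}m+\frac{n^4}{m^2}\Big).\,}\tag{19}$$

Given $\varepsilon,\delta\in(0,1)$, take

$$N\ge\frac{Cn^{4/3}}{\delta\varepsilon^2},\qquad m\ge\frac{Cn^2}{\delta\varepsilon^2}.$$

By Chebyshev's inequality, with probability at least $1-\delta$ over the single choice of $U$ and the runs,

$$F\;\ge\;1-\bar Z-\varepsilon\;\ge\;1-2\varepsilon-Cn(1-V).\tag{20}$$

The first inequality is the certificate. The second shows that it is informative for ideal sources, and for all sources with small $n(1-V)$.

## 4. Limits of statistical signatures

### 4.1. Correlations of fixed order

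We call a function $Z$ of $U$ and the detection event a *witness* if $\mathbb EZ\ge1-F$ for all $\rho$, and $\mathbb EZ=0$ for indistinguishable bosons. It has *order* $d$ if it is a polynomial of degree at most $d$ in the output occupations. Its coefficients may depend on $U$ in any way. The bound of [9] is a witness of order two.

Let $\sigma^2$ be the supremum of $\mathrm{Var}\,Z$ over $\rho$. We test $Z$ on pure product states whose pairwise overlaps all equal $x\in[0,1]$, using the orthogonal expansion familiar from [17]. With $\Xi=\sqrt m\,Y$ we have $P_U(S)=n!\,m^{-n}\Phi_x(\Xi)$, where

$$\Phi_x=\sum_{\pi\in S_n}x^{j(\pi)}\varphi_\pi,\qquad\varphi_\pi=\frac1{n!}\sum_{\alpha\in S_n}\prod_k\Xi_{\alpha(k),k}\,\Xi^*_{\alpha(k),\pi(k)},$$

and $j(\pi)$ counts the points moved by $\pi$.

First let $\Xi$ have independent standard complex Gaussian entries. The dependence of a monomial on the phases of the entries determines $\pi$, and it determines $\alpha$ on the moved points. The $\varphi_\pi$ are therefore orthogonal. Using $\mathbb E|\Xi_{11}|^4=2$ on the fixed points, we find

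$$\mathbb E|\varphi_\pi|^2=\frac{(n-j)!}{n!}\sum_{i=0}^{n-j}\frac1{i!},\qquad j=j(\pi).$$

At most $n!/(n-j)!$ permutations move $j$ points. For $x\le1/2$, this gives

$$\mathbb E\Phi_x=1,\qquad\mathbb E\Phi_0^2\le e,\qquad\mathbb E(\Phi_x-\Phi_0)^2\le e\sum_{j\ge2}x^{2j}<\frac14.$$

Hence $\mathbb E\min(\Phi_x,\Phi_0,3)\ge1-\frac14-\frac e{12}>\frac12$.

Jiang proved that $\sqrt m$ times an $n\times n$ block of a Haar unitary approaches the Gaussian matrix in total variation as $m/n^2\to\infty$ [18]. For $m\ge Cn^2$, the last mean therefore exceeds $1/4$ under the Haar measure. Since $\binom mn n!\,m^{-n}\ge1/2$, the joint laws of $U$ and the event at overlaps $x$ and $0$ share a common part of mass at least $1/8$. Integrating

$$(\mathbb E_xZ-\mathbb E_0Z)^2\le2(Z-\mathbb E_xZ)^2+2(Z-\mathbb E_0Z)^2$$

over that part yields $|\mathbb E_xZ-\mathbb E_0Z|\le6\sigma$ for $x\le1/2$.

A witness of order $d$ only probes exchanges of at most $d$ particles, so $\mathbb E_xZ$ is a polynomial of degree at most $d$ in $x$. By the Chebyshev and Markov inequalities for polynomials, its derivative on $[0,1]$ is at most $C^d\sigma$ in modulus.

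This polynomial vanishes at $x=1$. At $x=1-1/n$ it is at least $1/2$, because there

$$F=\frac1{n!}\sum_\pi x^{j(\pi)}\le x^ne^{1/x-1}\le\frac12.$$

Thus, for $m\ge Cn^2$, *every witness of order $d$ satisfies*

$$\sup_\rho\mathrm{Var}\,Z\ge C^{-d}n^2.\tag{21}$$

The worst-case variance in (18) is smaller by a factor of order $n^{2/3}$. No choice of weights for correlations of a fixed order can close this gap.

### 4.2. Arbitrary functions of the spectrum

One may ask whether another spectral statistic does better than $t_p$. Suppose that each run reports either a collision or the full spectrum $\lambda$, and, for the moment, that $U$ is redrawn in every run. We compare the sectors $(n)$ and $(n-1,1)$ through their $\chi^2$ divergence.

We begin with the laws (6). Write $h_k=s_{(k)}(\omega)$, whose Wishart mean is $(n)_k^2/k!$. The ratio of consecutive means is $\gamma_k=(n+k-1)^2/k$. Under $\mathcal L_{(n)}$, define

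$$\xi=\gamma_n\frac{h_{n-1}}{h_n},\qquad\eta=\gamma_n^2\frac{h_{n-2}}{h_n}.$$

Then $\xi$ is the likelihood ratio of $\mathcal L_{(n-1)}$ to $\mathcal L_{(n)}$, so $\mathbb E\xi=1$. Moreover, $\mathbb E\eta=\gamma_n/\gamma_{n-1}=1+1/(4n(n-1))$.

The generating function of the $h_k$ factorises as

$$\prod_i(1-\omega_iz)^{-1}=(1-\omega_3z)^{-3}\sum_k\nu_kz^k,$$

with $\nu_k\ge0$ because $\omega_1,\omega_2\ge\omega_3$. Setting $u_j=\nu_{n-j}\omega_3^j$, we have

$$h_n=\sum_j\binom{j+2}2u_j,\qquad h_n-\omega_3h_{n-1}=\sum_j(j+1)u_j,$$

$$h_n-2\omega_3h_{n-1}+\omega_3^2h_{n-2}=\sum_ju_j.$$

By Cauchy-Schwarz, the square of the second expression is at most twice the product of the other two. This rearranges to

$$\xi^2-\eta\le\tfrac12(\gamma_n/\omega_3-\xi)^2.$$

The second expression is non-negative and $\gamma_n\le4n$. Hence $0\le\gamma_n/\omega_3-\xi\le\beta+|\xi-1|$, with $\beta=(4n/\omega_3-1)_+$. Taking averages, we get

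$$\mathrm{Var}\,\xi\le\tfrac32\mathbb E\beta^2+\tfrac34\mathrm{Var}\,\xi+\frac1{4n(n-1)}.$$

Appendix B shows that $\mathbb E\beta^2\le Cn^{-4/3}$. Since $\xi\le1+\beta$, the variance is finite, and therefore $\mathrm{Var}\,\xi\le Cn^{-4/3}$.

Under the law $\mathcal L^*$ of Section 3.2, the trace is distributed as under $\mathcal L_{(n)}$. The normalised spectrum is independent of it and distributed as under $\mathcal L_{(n-1)}$. Hence $\chi^2(\mathcal L^*\|\mathcal L_{(n)})\le\mathrm{Var}\,\xi$.

The component $\mathcal L_{(n-1,1)}$ has weight $1-\gamma_n/\kappa\ge1/2$ in $\mathcal L^*$, so its divergence is at most four times larger. Passing from $\omega$ to $\lambda$ through $W'$ cannot increase it, and thus

$$\chi^2(\mathcal J_{(n-1,1)}\|\mathcal J_{(n)})\le Cn^{-4/3}.$$

Collisions add only $O(1/m)$, because (4) gives $q_{(n-1,1)}/q_{(n)}=1+n/(m-1)$ and $1-q_{(n)}\ge cn^2/m$.

Now mix an ideal source with a fraction $\varepsilon$ of the sector $(n-1,1)$, so that $F=1-\varepsilon$. The divergence of $N$ runs from the ideal case is at most $(1+C\varepsilon^2n^{-4/3})^N-1$. *Any spectral test that distinguishes $F=1$ from $F\le1-\varepsilon$ with error probability at most $1/3$ therefore needs*

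$$N\ge c\,n^{4/3}/\varepsilon^2.\tag{22}$$

The same holds for a single interferometer when $m$ is large enough. As $m\to\infty$ at fixed $n$ and $N$, the joint density of $N$ disjoint sampled blocks $\sqrt m\,Y$ converges pointwise to a product of reweighted Gaussian densities of total mass one. By Scheffé's lemma, the fixed and redrawn experiments then have the same limit in total variation. As a bound uniform in $m$, the number of runs in Section 3.3 is thus optimal among spectral tests, in both $n$ and $\varepsilon$.

## 5. Conclusions and outlook

The singular values of the sampled submatrix form an exactly solvable signature of many-particle interference. Their moments extend the random-matrix analysis of [4] to weighted correlations of every order and to all internal states. At order $n^{2/3}$ they give an in situ certificate of indistinguishability, with rigorous control of the fluctuations between interferometers.

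The certificate assumes one boson per input port and a known, lossless interferometer in the dilute regime. The method of [9] covers smaller interferometers, losses and fermions. Our test does not establish a computational advantage either: placing all particles in one random superposition of the input ports is classically simulable and also reproduces $\mathcal J_{(n)}$. The constants have not been optimised, so our claims concern scaling.

Two questions remain open. The first is whether a polynomial-time test that also uses the singular vectors can beat $n^{4/3}$ in the dilute regime. The second is how the optimal cost behaves when $m\ll n^2$ and collisions become informative.

For two photons, indistinguishability shows up as missing coincidences. For many photons in a random interferometer, it can be read from the edge of a spectrum.

## Appendix A. Fluctuations between interferometers

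For a function $f(U,S)$ we write $[f]=\sum_SP_U(S)f(U,S)$, summing over collision-free events. To complete the derivation of (19), we show that

$$\mathrm{Var}\,[\tau-t_p]\le C\big(n^{1/3}/m+n^{8/3}/m^2\big).\tag{A.1}$$

We use the Poincaré inequality on $\mathrm U(k)$, which follows from the logarithmic Sobolev inequality of [19]:

$$\mathrm{Var}\,f\le\frac Ck\,\mathbb E\sup_H|\partial_Hf|^2.\tag{A.2}$$

Here $\partial_H$ is the derivative along multiplication by $e^{i\theta H}$, with $H$ Hermitian and of unit Hilbert-Schmidt norm. Vector-valued functions are treated componentwise.

### A.1. Sensitivity of the output distribution

We purify the input state to a vector $\Psi$. Let $a_l$ annihilate a particle in port $l$, keeping its internal state as an extra index. The derivative of the output state is the image under the interferometer of $i\sum_{jk}H_{jk}a_j^\dagger a_k\Psi$.

The diagonal terms only change the global phase, and we call the sum of the others $\Psi'$. The non-zero vectors $a_j^\dagger a_k\Psi$ with $j\ne k$ have distinct occupation patterns and squared norm at most two. Cauchy-Schwarz thus gives

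$$\sum_S\frac{(\partial_HP_U(S))^2}{P_U(S)}\le4\|\Psi'\|^2\le8.\tag{A.3}$$

Let $v_o=(U_{o1},\dots,U_{on})$, and suppose that $H$ acts only on the occupied input ports. Restricting the sum to $S\ni o$ replaces $\|\Psi'\|^2$ by at most $\|\sum_{l\le n}U_{ol}a_l\Psi'\|^2$.

Each vector $a_la_j^\dagger a_k\Psi$ has norm at most two. For $l\ne j$, at most two of them share an occupation pattern. For $l=j$, the pattern determines $k$, and we apply Cauchy-Schwarz to the sum over $j$. Hence

$$\sum_{S\ni o}\frac{(\partial_HP_U(S))^2}{P_U(S)}\le C|v_o|^2.\tag{A.4}$$

The mean occupation of port $o$ is $|v_o|^2$. For $o\ne o'$, the direct and exchange terms of the pair correlation [4] are each at most $|v_o|^2|v_{o'}|^2$ in modulus. Therefore

$$\Pr(o\in S\,|\,U)\le|v_o|^2,\qquad\Pr(o,o'\in S\,|\,U)\le2|v_o|^2|v_{o'}|^2.\tag{A.5}$$

The variation of $t_p$ is $2\,\mathrm{Re}\sum_o\delta v_o\,g_o^\dagger$, where

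$$g_o=\mathbf 1_{\{o\in S\}}\,\frac pb\,v_o\,(Y^\dagger Y/b)^{p-1},\qquad\sum_o|g_o|^2=\frac{p^2}b\,t_{2p-1}.$$

From (A.2), (A.3) and (15), we obtain

$$\mathrm{Var}\,[\tau-t_p]\le\frac Cm\Big(1+\sum_o\mathbb E\big|[g_o]\big|^2\Big).\tag{A.6}$$

We split each term into the variance and the squared mean conditional on row $o$ of $U$. We will use that $|v_o|^2\le\lambda_1$ for $o\in S$, and that

$$(\lambda_1/b)^2\,t_r\le4t_r+t_{2r},\qquad r\ge p-1.\tag{A.7}$$

Indeed, if $\lambda_1>2b$, the left side is at most $n(\lambda_1/b)^{r+2}\le t_{2r}$.

### A.2. The conditional variance

We apply (A.2) to the group $\mathrm U(m-1)$ that mixes the other rows. Let $\nabla_{o'}$ be the Euclidean derivative with respect to $v_{o'}$. By (A.3), the conditional variances sum to at most

$$\frac Cm\Big(\frac{p^2}b\,\mathbb E[t_{2p-1}]+\sum_{o\ne o'}\mathbb E\big\|[\nabla_{o'}g_o]\big\|^2\Big).$$

The derivative $\nabla_{o'}g_o$ vanishes unless $o,o'\in S$. Cauchy-Schwarz and (A.5) therefore bound the last sum by

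$$2\,\mathbb E\Big[\lambda_1^2\sum_{o,o'}\|\nabla_{o'}g_o\|^2\Big].$$

The inner sum is the squared Hilbert-Schmidt norm of the derivative of $Y\mapsto p\,b^{-p}Y(Y^\dagger Y)^{p-1}$. In the singular bases of $Y$, the $(i,j)$ entry of the variation involves only $\delta Y_{ij}$ and $\delta Y_{ji}^*$. Both coefficients are at most $p\,b^{-p}\sum_{a=0}^{p-1}\lambda_i^a\lambda_j^{p-1-a}$. Thus

$$\sum_{o,o'}\|\nabla_{o'}g_o\|^2\le C\,\frac{p^2}{b^2}\sum_{r=0}^{p-1}(r+1)\,t_r\,t_{2p-2-r}.$$

We multiply by $\lambda_1^2$ and average, using (A.7), (15) and Cauchy-Schwarz. The result is at most

$$Cp^2\sum_{r<p}n(r+1)^{-1/2}\le Cn^{8/3}.$$

The conditional variances therefore sum to at most $C(n^{1/3}+n^{8/3}/m)$.

### A.3. The conditional mean

We rotate the occupied input ports by an independent Haar matrix $T\in\mathrm U(n)$. Since $g_o(UT,S)=g_o(U,S)T$, the conditional mean has the same mean square as

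$$z_o(T)=\mathbb E\Big(\sum_SP_{UT}(S)\,g_o(U,S)\;\Big|\;\text{row }o\text{ of }U\Big).$$

By (A.2) on $\mathrm U(n)$ and (A.4), the variances over $T$ sum on average to at most

$$\frac Cn\sum_o\mathbb E\big[|v_o|^2|g_o|^2\big]\le\frac{Cp^2}n\,\mathbb E\big[(\lambda_1/b)\,t_{2p-1}\big]\le Cn^{1/3}.$$

The average $\bar z_o$ over $T$ is invariant under all rotations that fix $v_o$, so it is parallel to $v_o$. For $o\in S$ we have $g_ov_o^\dagger=p\,\Lambda_{oo}$, with $\Lambda=(YY^\dagger/b)^p$. Cauchy-Schwarz and (A.5) give

$$\sum_o\mathbb E|\bar z_o|^2\le p^2\,\mathbb E\Big[\sum_{o\in S}\Lambda_{oo}^2\Big].\tag{A.8}$$

It remains to show that the left singular vectors are spread over the detectors. We condition on $S$ and $Y^\dagger Y$, and write $Y=u\,(Y^\dagger Y)^{1/2}$. Relative to the Haar measure, the density of $u$ is a sum of squared moduli of functions that are linear in each row.

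If we mix rows $o$ and $o'$ by $\alpha\in\mathrm U(2)$, each such function becomes a homogeneous quadratic polynomial $f(\alpha)$. These polynomials form a fixed finite-dimensional space, on which all norms are equivalent. For unit vectors $w\in\mathbb C^2$, this gives

$$\int|f|^2\,\mathrm d\alpha\le C\int|f|^2\,|(\alpha w)_1|^2|(\alpha w)_2|^2\,\mathrm d\alpha,$$

with $C$ independent of $w$ by invariance.

Let $e$ be a unit eigenvector of $Y^\dagger Y$, and put $x=ue$. The last inequality implies $\mathbb E|x_o|^4\le C\,\mathbb E|x_o|^2|x_{o'}|^2$. Summing over $o\ne o'$ yields $\sum_o\mathbb E|x_o|^4\le C/n$.

In terms of the eigenvectors $e_j$ of $Y^\dagger Y$, we have

$$\Lambda_{oo}^2\le t_p\sum_j(\lambda_j/b)^p\,|(ue_j)_o|^4.$$

Hence (A.8) is at most $Cp^2\,\mathbb E[t_p^2]/n\le Cn^{1/3}$. Inserting the bounds of A.2 and A.3 in (A.6) proves (A.1).

## Appendix B. The third eigenvalue

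We bound $\mathbb E\beta^2$ for $\beta=(4n/\omega_3-1)_+$, using test vectors in the manner of [20]. By (7), it suffices to treat the plain Wishart law.

The $\sqrt{\omega_i}$ are then distributed as the positive eigenvalues of a symmetric tridiagonal matrix of size $2n$ with zero diagonal. Its off-diagonal entries $\chi_i$ are independent, with $\chi_i^2\sim\mathrm{Gamma}(n-\lfloor i/2\rfloor)$ [21].

Let $\ell=\lceil n^{1/3}\rceil$. Among the first $4\ell$ sites we choose three disjoint, non-adjacent intervals of length $\ell$, and place a normalised vector proportional to $\sin(\pi j/(\ell+1))$ on each. The matrix is diagonal on their span, with entries $E_1,E_2,E_3$. The min-max principle gives $\sqrt{\omega_3}\ge\min_aE_a$.

Each $E_a$ has the form $\sum_i\alpha_i\chi_i$, with

$$\alpha_i\ge0,\qquad\sum_i\alpha_i=2\cos\frac\pi{\ell+1},\qquad\sum_i\alpha_i^2\le\frac C\ell.$$

The relevant $\chi_i$ have means $\sqrt n\,(1-O(\ell/n))$ and bounded fourth central moments. Therefore

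$$\|2\sqrt n-E_a\|_4\le C\big(\sqrt n\,\ell^{-2}+\ell/\sqrt n+\ell^{-1/2}\big)\le Cn^{-1/6}.$$

Jensen's inequality gives $\|E_a^{-2}\|_4\le C/n$. Since

$$\beta\le\sum_a\frac{4\sqrt n\,(2\sqrt n-E_a)_+}{E_a^2},$$

Hölder's inequality yields $\mathbb E\beta^2\le Cn^{-4/3}$.
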